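\documentclass[final,leqno]{siamltex}

\usepackage{amsfonts,amssymb,amsmath,mathdots}

\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\la}{\lambda}
\providecommand{\rank}{\operatorname{rank}}
\providecommand{\diag}{\operatorname{diag}}
\DeclareMathOperator{\bun}{B}
\DeclareMathOperator{\pen}{PENCIL}

\title{Generic symmetric pencils with bounded rank:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Ter\'an, Dmytryshyn, and Dopico proved that the $n\times n$ complex symmetric matrix pencils of rank at most $r<n$ have exactly $\lfloor r/2\rfloor+1$ generic complete eigenstructures, and they listed them. We give a short and elementary proof of their theorem. A counting criterion recognizes the generic eigenstructures. Applying it along a straight line shows that they are dense, and applying it to one principal minor shows that none of them is a limit of the others. The same argument shows that the generic bundles are relatively open, and that their closures are the irreducible components of the set of symmetric pencils of rank at most $r$.
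\end{abstract}

\begin{keywords}
Symmetric matrix pencil, congruence, bundle, generic eigenstructure, minimal indices, principal minor
\end{keywords}

\begin{AMS}
15A22, 15A18, 15A21
\end{AMS}

\section{Introduction}

When a matrix pencil is constrained to have low rank, or some symmetry, one wants to know which eigenvalues and minimal indices it typically has. An answer consists of a finite list of complete eigenstructures, called {\em generic}, such that every pencil satisfying the constraint can be approximated by pencils from the list, and no item of the list is redundant. Waterhouse \cite{Wate84} studied singular square pencils, including symmetric ones. Unstructured pencils of bounded rank were treated in \cite{DeDo08}.

For the set $\pen_{n\times n}^s(r)$ of $n\times n$ complex symmetric pencils of rank at most $r<n$, the list was found by De Ter\'an, Dmytryshyn, and Dopico \cite[Th.~3.2]{DDD20}. It has $\lfloor r/2\rfloor+1$ items and is recalled in Theorem~\ref{th:main}. To prove density, they raise the rank one unit at a time, split the finite and the infinite Jordan blocks by explicit perturbations, and balance the minimal indices with a closure rule of Pokrzywa \cite{Pokr86}. To prove irredundancy, they use a majorization theorem \cite{Hoyo90} in one direction. In the other direction they use a unitary anti-triangular form, a compactness argument, and a case analysis involving all $r\times r$ minors of a limit pencil. In \cite{DDD20poly} the same authors showed that the generic bundles are relatively open, in the wider setting of matrix polynomials of odd grade. Later, Mokhtar \cite{Mokh23} described the irreducible components of the Fano scheme of lines on the variety of symmetric matrices of bounded rank. His description, valid over any algebraically closed field of characteristic other than $2$, is in terms of compression spaces and flag varieties instead of eigenstructures.

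In this paper we obtain both density and irredundancy from a single counting criterion (Lemma~\ref{lem:criterion}). For density, we move a pencil along a straight line towards the generic canonical form, and this one perturbation corrects the rank, the Jordan blocks, and the minimal indices at the same time. For irredundancy, we use the fact that {\em a simple zero of a principal $r\times r$ minor of a symmetric pencil of rank $r$ is an eigenvalue}. Simple zeros survive small perturbations, so the corresponding eigenvalues survive too. The smallest case already displays the mechanism.

\begin{example}
Let $\mu_1\neq\mu_2$. The two generic $3\times3$ symmetric pencils of rank $2$, compared in {\rm\cite[Example~1]{DDD20}}, are
$$
{\cal P}(\la)=\begin{bmatrix}\la-\mu_1&0&0\\0&\la-\mu_2&0\\0&0&0\end{bmatrix}
\qquad\text{and}\qquad
{\cal Q}(\la)=\begin{bmatrix}0&0&\la\\0&0&1\\\la&1&0\end{bmatrix}.
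$$
A pencil congruent to ${\cal Q}$ has the form $u(\la)v^\top+vu(\la)^\top$ with $v$ constant. Its leading $2\times 2$ minor is $-(u_1(\la)v_2-u_2(\la)v_1)^2$, which has zero discriminant. The same minor of ${\cal P}$ is $(\la-\mu_1)(\la-\mu_2)$. Hence ${\cal P}$ is not a limit of pencils congruent to ${\cal Q}$.
\end{example}

The only result on pencils that the proof of Theorem~\ref{th:main} imports is the classical canonical form under congruence, which is already needed to define bundles. No closure relation between orbits, no compactness argument, and no algebraic geometry is used. Several ingredients have precedents. The zero pattern \eqref{pattern} appears in \cite{DDD20}, and it is the standard compression space of \cite{Mokh23}. That its corner block enters a determinant twice is also used in \cite{DDD20}. A related doubling of spurious eigenvalues under symmetric regularization was observed by Hochstenbach, Mehl, and Plestenjak \cite{HMP19,HMP24}. The semicontinuity of the nullities $\nu_k$ below is the elementary fact behind the majorization of minimal indices in \cite{Hoyo90,Pokr86}. Our contribution is the reduction of the whole theorem to one criterion, verified on one line and on one minor.

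Section~\ref{sec:basic} fixes the notation, and Section~\ref{sec:main} contains the proof. Section~\ref{sec:irred} deduces the description of the irreducible components, and Section~\ref{sec:future} mentions two further questions. All matrices are complex.

\section{Notation, definitions, and previous results}\label{sec:basic}

A pencil ${\cal S}(\la)=\la A+B$ is {\em symmetric} if $A^\top=A$ and $B^\top=B$. Its {\em rank} is its rank over the field $\CC(\la)$. It is {\em congruent} to the pencils $W^\top{\cal S}W$ with $W$ constant and invertible. The vector space $\pen^s_{n\times n}$ of $n\times n$ symmetric pencils carries the Euclidean topology, and a bar denotes closure.

For $d\geq0$ let
$$
{\cal L}_d:=\begin{bmatrix}\la&1&&\\&\ddots&\ddots&\\&&\la&1\end{bmatrix}_{d\times(d+1)},
\qquad
{\cal M}_d:=\begin{bmatrix}0&{\cal L}_d^\top\\{\cal L}_d&0\end{bmatrix}_{(2d+1)\times(2d+1)},
$$
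so that ${\cal M}_0$ is the $1\times1$ zero pencil. For $\ell\geq1$ and $\mu\in\CC$, define the $\ell\times\ell$ pencils
$$
{\cal J}^s_\ell(\mu):=\begin{bmatrix}&&1&\la-\mu\\&\iddots&\iddots&\\1&\la-\mu&&\\\la-\mu&&&\end{bmatrix},
\qquad
{\cal J}^s_\ell(\infty):=\begin{bmatrix}&&\la&1\\&\iddots&\iddots&\\\la&1&&\\1&&&\end{bmatrix}.
$$
In particular, ${\cal J}^s_1(\mu)=\la-\mu$. Blocks of size zero are allowed, and an empty determinant equals $1$.

\begin{theorem}\label{th:canonical}{\rm (Canonical form under congruence, \cite{Thom91}).}
Each symmetric pencil is congruent to a direct sum of blocks ${\cal M}_d$ and ${\cal J}^s_\ell(\mu)$, with $\mu\in\CC\cup\{\infty\}$. The sum is unique up to the order of the blocks.
\end{theorem}

The indices $d$ of the blocks ${\cal M}_d$ are the {\em minimal indices} of the pencil. The other blocks form its {\em regular part}, and the values $\mu$ occurring in them are its {\em eigenvalues}. The {\em bundle} $\bun^c({\cal S})$ consists of the symmetric pencils whose canonical form is that of ${\cal S}$ except for the values of the eigenvalues, with distinct eigenvalues remaining distinct. Bundles, and therefore their closures, are invariant under congruence.

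The matrix ${\cal M}_d(\mu)$ has rank $2d$ for every $\mu\in\CC$. Hence $\mu\in\CC$ is an eigenvalue of ${\cal S}$ if and only if $\rank{\cal S}(\mu)<\rank{\cal S}$. Moreover, if ${\cal S}$ is $n\times n$, with minimal indices $d_1,\ldots,d_m$ and a regular part of size $\rho$, then
\begin{equation}\label{count}
\rank{\cal S}=n-m=\rho+2(d_1+\cdots+d_m).
\end{equation}

For $k\geq0$, let $\nu_k({\cal S})$ be the dimension of the space of vector polynomials $x(\la)$ of degree less than $k$ with ${\cal S}(\la)x(\la)=0$. This number is invariant under congruence and additive over direct sums, and it vanishes on the blocks ${\cal J}^s_\ell(\mu)$. The polynomial null vectors of ${\cal M}_d$ are the polynomial multiples of $(1,-\la,\ldots,(-\la)^d,0,\ldots,0)^\top$. Therefore
\begin{equation}\label{nu}
\nu_k({\cal S})=\sum_{i=1}^m\max\{k-d_i,0\}.
\end{equation}
Note also that $\nu_k({\cal S})$ is the nullity of a matrix $T_k({\cal S})$ depending linearly on ${\cal S}$, namely the matrix of the map $x\mapsto{\cal S}x$ on vector polynomials of degree less than $k$.

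\section{Main results}\label{sec:main}

Fix $1\leq r<n$ and put $p:=n-r$. For each integer $a$ with $0\le a\leq r/2$, write $a=p\alpha+s$ with $0\leq s<p$, choose distinct $\mu_1,\ldots,\mu_{r-2a}\in\CC$, and set
\begin{equation}\label{K}
{\cal K}_a:=\diag(\underbrace{{\cal M}_{\alpha+1},\ldots,{\cal M}_{\alpha+1}}_{s},\underbrace{{\cal M}_{\alpha},\ldots,{\cal M}_{\alpha}}_{p-s},\la-\mu_1,\ldots,\la-\mu_{r-2a}).
\end{equation}
This is an $n\times n$ pencil of rank $r$, and $\bun^c({\cal K}_a)$ does not depend on the choice of the $\mu_j$.

We begin with an anti-triangular form. Let $\VV_a$ be the {\em linear space} of all symmetric pencils
\begin{equation}\label{pattern}
{\cal T}=\begin{bmatrix}{\cal A}&{\cal B}&{\cal C}\\{\cal B}^\top&{\cal R}&0\\{\cal C}^\top&0&0\end{bmatrix}
\end{equation}
whose diagonal blocks have sizes $a$, $r-2a$, and $a+p$. We call ${\cal R}$ the {\em middle block} of ${\cal T}$.

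\begin{lemma}\label{lem:form}{\rm (Anti-triangular form).}
\begin{enumerate}
\item[\rm(a)] Let ${\cal S}\in\pen^s_{n\times n}(r)$, and let $a$ be the sum of its $p$ smallest minimal indices. Then $a\le r/2$, and ${\cal S}$ is congruent to a pencil in $\VV_a$.
\item[\rm(b)] Let ${\cal T}\in\VV_a$ have middle block ${\cal R}$. Then $\rank{\cal T}\leq r$, and $\rank{\cal T}(\mu)<r$ at every zero $\mu$ of $\det{\cal R}$. For each $Y\in\CC^{n\times r}$ there is a polynomial $q$ such that
$$
\det(Y^\top{\cal T}Y)=(-1)^a\,q^2\det{\cal R}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{count}, ${\cal S}$ has at least $p$ minimal indices. Let $d_1,\ldots,d_p$ be the smallest ones. Their blocks have total size $2a+p$, so the remaining canonical blocks form a pencil ${\cal R}$ of size $r-2a\geq0$. A simultaneous permutation of rows and columns takes the canonical form to \eqref{pattern}, with ${\cal A}=0$, ${\cal B}=0$, and ${\cal C}={\cal L}_{d_1}\oplus\cdots\oplus{\cal L}_{d_p}$.

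(b) We have ${\cal T}={\cal E}^\top{\cal D}{\cal E}$, where
$$
{\cal D}:=\begin{bmatrix}{\cal A}&{\cal B}&I_a\\{\cal B}^\top&{\cal R}&0\\I_a&0&0\end{bmatrix}_{r\times r},
\qquad
{\cal E}:=\begin{bmatrix}I_a&0&0\\0&I_{r-2a}&0\\0&0&{\cal C}\end{bmatrix}_{r\times n}.
$$
Since $\det{\cal D}=(-1)^a\det{\cal R}$, all three claims follow, with $q=\det({\cal E}Y)$.
\end{proof}

The next lemma recognizes the pencils in $\bun^c({\cal K}_a)$ by means of inequalities.

\begin{lemma}\label{lem:criterion}{\rm (Counting criterion).}
A pencil ${\cal S}\in\pen^s_{n\times n}(r)$ belongs to $\bun^c({\cal K}_a)$ provided that
\begin{enumerate}
\item[\rm(C1)] $\rank{\cal S}\geq r$,
\item[\rm(C2)] $\nu_k({\cal S})\leq\nu_k({\cal K}_a)$ for $k=\alpha,\alpha+1$, and
\item[\rm(C3)] ${\cal S}$ has at least $r-2a$ distinct finite eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C1), ${\cal S}$ has rank $r$, so it has exactly $p$ minimal indices $d_1,\ldots,d_p$. By \eqref{nu}, condition (C2) reads $\nu_\alpha({\cal S})=0$ and $\nu_{\alpha+1}({\cal S})\leq p-s$. That is, every $d_i$ is at least $\alpha$, and at most $p-s$ of them equal $\alpha$. Hence $\sum d_i\geq p\alpha+s=a$, with equality only if the $d_i$ are the minimal indices of ${\cal K}_a$. By (C3), the regular part has size $\rho\geq r-2a$. Since $\rho+2\sum d_i=r$ by \eqref{count}, both inequalities are equalities. Finally, a regular part of size $r-2a$ with $r-2a$ distinct eigenvalues consists of $1\times1$ blocks.
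\end{proof}

We can now prove the main theorem of \cite{DDD20}.

\begin{theorem}\label{th:main}{\rm (Generic eigenstructures, \cite[Th.~3.2]{DDD20}).}
Let $1\leq r\leq n-1$, and let ${\cal K}_a$ be given by \eqref{K} for $a=0,1,\ldots,\lfloor r/2\rfloor$.
\begin{enumerate}
\item[\rm(i)] If ${\cal S}\in\pen^s_{n\times n}(r)$, then $\overline{\bun^c}({\cal S})\subseteq\overline{\bun^c}({\cal K}_a)$ for some $a$.
\item[\rm(ii)] If $a\neq a'$, then $\overline{\bun^c}({\cal K}_a)\not\subseteq\overline{\bun^c}({\cal K}_{a'})$.
\item[\rm(iii)] $\pen^s_{n\times n}(r)$ is closed in $\pen^s_{n\times n}$ and equals $\bigcup_{a=0}^{\lfloor r/2\rfloor}\overline{\bun^c}({\cal K}_a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We first show that
\begin{equation}\label{dense}
\VV_a\subseteq\overline{\bun^c}({\cal K}_a).
\end{equation}
The permutation in Lemma~\ref{lem:form}(a) takes ${\cal K}_a$ to a pencil ${\cal T}_1\in\VV_a$ with middle block $\diag(\la-\mu_1,\ldots,\la-\mu_{r-2a})$. Given any ${\cal T}_0\in\VV_a$, consider the line
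$$
{\cal T}_t:=(1-t){\cal T}_0+t\,{\cal T}_1\in\VV_a,\qquad t\in\CC,
$$
and let ${\cal R}_t$ be the middle block of ${\cal T}_t$. The following hold at $t=1$: ${\cal T}_t$ satisfies (C1) and (C2), and $\det{\cal R}_t$ has $r-2a$ distinct zeros. Each of these properties is guaranteed by the nonvanishing of polynomials in $t$ that are nonzero at $t=1$. For (C1) take a coefficient of an $r\times r$ minor of ${\cal T}_t$; for (C2), a minor of $T_k({\cal T}_t)$ of order $\rank T_k({\cal T}_1)$; and for the zeros, the coefficient of $\la^{r-2a}$ in $\det{\cal R}_t$ and the discriminant. So the three properties hold for all but finitely many $t$. For those $t$, Lemma~\ref{lem:form}(b) shows that ${\cal T}_t$ has rank $r$ and that the zeros of $\det{\cal R}_t$ are eigenvalues of ${\cal T}_t$. Thus ${\cal T}_t\in\bun^c({\cal K}_a)$ by Lemma~\ref{lem:criterion}. Letting $t\to0$ gives \eqref{dense}.

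Now let $a$ be the sum of the $p$ smallest minimal indices of ${\cal S}$. All pencils in $\bun^c({\cal S})$ have the same minimal indices, so each of them is congruent to a pencil in $\VV_a$ by Lemma~\ref{lem:form}(a). Claim (i) follows from \eqref{dense}.

(ii) The bundles $\bun^c({\cal K}_a)$ and $\bun^c({\cal K}_{a'})$ are disjoint subsets of $\pen^s_{n\times n}(r)$, because their pencils have different numbers of eigenvalues. So ${\cal K}_a\notin\overline{\bun^c}({\cal K}_{a'})$ will follow once we prove that
\begin{equation}\label{open}
\text{every ${\cal S}\in\pen^s_{n\times n}(r)$ close enough to ${\cal K}_a$ belongs to $\bun^c({\cal K}_a)$.}
\end{equation}
Conditions (C1) and (C2) hold near ${\cal K}_a$, since nonzero minors remain nonzero. It remains to check (C3).

Delete from ${\cal K}_a$ the first row and the first column of each of its $p$ blocks ${\cal M}_d$. The result is $Y^\top{\cal K}_aY$, where $Y$ consists of $r$ columns of $I_n$. Without its first column, ${\cal L}_d$ is triangular with unit diagonal, so
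$$
\det(Y^\top{\cal K}_aY)=\pm(\la-\mu_1)\cdots(\la-\mu_{r-2a}).
$$
By Rouch\'e's theorem, applied to disjoint discs around the $\mu_j$, the polynomial $f:=\det(Y^\top{\cal S}Y)$ has at least $r-2a$ {\em simple} zeros when ${\cal S}$ is close to ${\cal K}_a$. By Lemma~\ref{lem:form}(a), ${\cal S}=W^\top{\cal T}W$ with $W$ invertible and ${\cal T}\in\VV_b$ for some $b$. By Lemma~\ref{lem:form}(b), applied to the matrix $WY$, we have $f=\pm q^2\det{\cal R}$, where ${\cal R}$ is the middle block of ${\cal T}$. A simple zero $\mu$ of $f$ cannot be a zero of $q$, so it is a zero of $\det{\cal R}$. Then $\rank{\cal S}(\mu)<r=\rank{\cal S}$, that is, $\mu$ is an eigenvalue of ${\cal S}$. This proves (C3), and Lemma~\ref{lem:criterion} gives \eqref{open}.

(iii) The set $\pen^s_{n\times n}(r)$ is defined by the vanishing of the coefficients of all minors of order $r+1$. Hence it is closed, and it contains each $\overline{\bun^c}({\cal K}_a)$. The opposite inclusion follows from (i).
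\end{proof}

\begin{remark}
The proof also shows that $\bun^c({\cal K}_a)$ is open in $\pen^s_{n\times n}(r)$, which is the pencil case of the openness theorem in {\rm\cite[\S7]{DDD20poly}}. A pencil of the bundle with only finite eigenvalues is congruent to some ${\cal K}_a$, so it is an interior point by \eqref{open}. Any other pencil of the bundle is reduced to this case by the linear automorphism $\la A+B\mapsto\la(A+cB)+B$, with $c$ chosen so that $A+cB$ has rank $r$ for that pencil. This map preserves bundles, because it keeps the minimal indices and the Jordan block sizes and moves the eigenvalues by a M\"obius transformation {\rm\cite[Ths.~5.3 and 7.5]{MMMM15}}.
\end{remark}

\section{The irreducible components}\label{sec:irred}

The following consequence was stated in the preprint version of \cite{DDD20}, left as a conjecture in the journal version, and confirmed by Mokhtar \cite{Mokh23}. To derive it we use two standard facts \cite[Ch.~I, \S\S8 and 10]{Mumf99}: the image of a morphism of complex varieties is constructible, and the Euclidean and Zariski closures of a constructible set are equal.

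\begin{theorem}
For $1\le r<n$, the irreducible components of the algebraic set $\pen^s_{n\times n}(r)$ are the $\lfloor r/2\rfloor+1$ sets $\overline{\bun^c}({\cal K}_a)$.
\end{theorem}

\begin{proof}
Let $X_a$ be the image of the irreducible variety ${\rm GL}_n(\CC)\times\VV_a$ under the morphism $(W,{\cal T})\mapsto W^\top{\cal T}W$. Lemma~\ref{lem:form}(a) and \eqref{dense} give $\bun^c({\cal K}_a)\subseteq X_a\subseteq\overline{\bun^c}({\cal K}_a)$. So $\overline{\bun^c}({\cal K}_a)$ is the Euclidean closure of $X_a$. It is therefore also the Zariski closure of $X_a$, which is irreducible. By Theorem~\ref{th:main}, these sets cover $\pen^s_{n\times n}(r)$ and none of them contains another.
\end{proof}

\section{Future work}\label{sec:future}

The generic Hermitian pencils of bounded rank were determined in \cite{DDD24}. In that setting the factor $q(\la)^2$ of Lemma~\ref{lem:form} becomes $q(\la)\overline{q(\bar\la)}$, so the argument above recognizes only the {\em real} simple zeros of a principal minor as eigenvalues. It would be interesting to know whether this, combined with the sign characteristic, shortens the proof in \cite{DDD24}. One may also ask whether a counting criterion can treat symmetric matrix polynomials directly, without the linearizations used in \cite{DDD20poly}. We have not pursued either question.

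\begin{thebibliography}{10}

\bibitem{DDD20}
{\sc F.~De Ter\'an, A.~Dmytryshyn, and F.~M. Dopico}, {\em Generic symmetric matrix pencils with bounded rank}, J. Spectr. Theory, 10 (2020), pp.~905--926. Numbering follows the preprint arXiv:1808.03118.

\bibitem{DDD20poly}
{\sc F.~De Ter\'an, A.~Dmytryshyn, and F.~M. Dopico}, {\em Generic symmetric matrix polynomials with bounded rank and fixed odd grade}, SIAM J. Matrix Anal. Appl., 41 (2020); arXiv:1911.01408.

\bibitem{DDD24}
{\sc F.~De Ter\'an, A.~Dmytryshyn, and F.~M. Dopico}, {\em Generic eigenstructures of Hermitian pencils}, SIAM J. Matrix Anal. Appl., 45 (2024); arXiv:2209.10495.

\bibitem{DeDo08}
{\sc F.~De Ter\'an and F.~M. Dopico}, {\em A note on generic Kronecker orbits of matrix pencils with fixed rank}, SIAM J. Matrix Anal. Appl., 30 (2008), pp.~491--496.

\bibitem{HMP19}
{\sc M.~E. Hochstenbach, C.~Mehl, and B.~Plestenjak}, {\em Solving singular generalized eigenvalue problems by a rank-completing perturbation}, SIAM J. Matrix Anal. Appl., 40 (2019), pp.~1022--1046.

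\bibitem{HMP24}
{\sc M.~E. Hochstenbach, C.~Mehl, and B.~Plestenjak}, {\em Solving singular generalized eigenvalue problems. Part III: structure preservation}, arXiv:2406.07109, 2024.

\bibitem{Hoyo90}
{\sc I.~de Hoyos}, {\em Points of continuity of the Kronecker canonical form}, SIAM J. Matrix Anal. Appl., 11 (1990), pp.~278--300.

\bibitem{MMMM15}
{\sc D.~S. Mackey, N.~Mackey, C.~Mehl, and V.~Mehrmann}, {\em M\"obius transformations of matrix polynomials}, Linear Algebra Appl., 470 (2015), pp.~120--184.

\bibitem{Mokh23}
{\sc A.~Mokhtar}, {\em Fano schemes of symmetric matrices of bounded rank}, arXiv:2310.07025, 2023.

\bibitem{Mumf99}
{\sc D.~Mumford}, {\em The Red Book of Varieties and Schemes}, 2nd ed., Lecture Notes in Math. 1358, Springer, Berlin, 1999.

\bibitem{Pokr86}
{\sc A.~Pokrzywa}, {\em On perturbations and the equivalence orbit of a matrix pencil}, Linear Algebra Appl., 82 (1986), pp.~99--121.

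\bibitem{Thom91}
{\sc R.~C. Thompson}, {\em Pencils of complex and real symmetric and skew matrices}, Linear Algebra Appl., 147 (1991), pp.~323--371.

\bibitem{Wate84}
{\sc W.~C. Waterhouse}, {\em The codimension of singular matrix pairs}, Linear Algebra Appl., 57 (1984), pp.~227--245.

\end{thebibliography}

\end{document}
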